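# A short proof of simultaneous systolic freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katz proved that a closed simply connected $n$-manifold with torsion-free $H_{k-1}$ is simultaneously $(k,n-k)$- and $(k-1,n-k+1)$-systolically free. We give a short proof. Represent a large multiple of each homology class by a simply connected submanifold, give its tubular neighbourhood a product metric of fixed volume, and separate it from the rest of the manifold by a long thin neck. The proof needs no torsion hypothesis and gives bounded instead of linearly growing volume. We also show that every closed orientable manifold is $(d,n-d)$-free for all $1\le d<n/2$ at once, with torsion classes included.

## 1. Introduction

Throughout, $X$ is a closed connected oriented smooth $n$-manifold with Betti numbers $b_i$. Homology has integer coefficients unless stated otherwise. For a metric $g$ and $\alpha\in H_p(X)$, let $|\alpha|_g$ be the infimum of the volumes of cycles representing $\alpha$. Put

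$$\operatorname{sys}_p(g)=\inf_{\alpha\ne0}|\alpha|_g,\qquad \operatorname{stsys}_p(g)=\inf_{\alpha\text{ not torsion}}\ \lim_{\ell\to\infty}\frac{|\ell\alpha|_g}{\ell},$$

with $\inf\emptyset=\infty$.

### Previous results

The manifold $X$ is *$(k,n-k)$-free* if $\operatorname{sys}_k\operatorname{sys}_{n-k}/\operatorname{vol}$ is unbounded over all metrics. Gromov found the first example in 1993 (see [G]). Further cases are due to Bérard Bergery and Katz [BeK], Pittet [P], and Babenko and Katz [BK]. Babenko [B] proved freedom in a single pair of complementary dimensions for arbitrary closed manifolds and polyhedra. For more than one pair, the best result I know is the following, and I know no proof of it other than the original.

**Theorem (Katz [K, Theorem 1.1]).** *Let $X$ be simply connected, let $2\le k<n/2$, and suppose $H_{k-1}(X)$ is torsion-free. There are submanifolds $C_{k-1},C_k$ of dimensions $k-1,k$, and metrics $g_j$, fixed outside a neighbourhood of $C_{k-1}\cup C_k$, such that*

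1. $\operatorname{sys}_{k-1}(g_j)\ge1$ *and* $\operatorname{sys}_k(g_j)\ge1$;
2. $\operatorname{vol}(g_j)\le\mu(X)\big(\sum_i b_i\big)\,j$;
3. $\operatorname{stsys}_{n-k}(g_j)\ge j^2$ *and* $\operatorname{stsys}_{n-k+1}(g_j)\ge j^2$.

*Moreover, $X$ is simultaneously $(k,n-k)$- and $(k-1,n-k+1)$-free:*

$$\inf_g\ \operatorname{vol}(g)\left(\frac1{\operatorname{sys}_k(g)\operatorname{sys}_{n-k}(g)}+\frac1{\operatorname{sys}_{k-1}(g)\operatorname{sys}_{n-k+1}(g)}\right)=0.\tag{$*$}$$

The restriction $k\ge2$ is implicit in [K]. For $k=1$, items 2 and 3 contradict each other, since $\operatorname{stsys}_n=\operatorname{vol}$.

### What is new

The main contribution is a short proof of the following stronger form of items 1–3.

**Theorem A.** *Let $X$ be simply connected and $2\le k<n/2$. There are a metric $g_0$ and closed submanifolds $C_{k-1},C_k$ of dimensions $k-1,k$ with the following property. For every neighbourhood $V$ of $C_{k-1}\cup C_k$ and every integer $m\ge1$, there is a smooth metric $g$, equal to $g_0$ outside $V$, such that*

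1. $\operatorname{sys}_p(g)\ge1$ *for all $p\ge k-1$;*
2. $\operatorname{vol}(g)\le\operatorname{vol}(g_0)+4(b_{k-1}+b_k)+1$;
3. $\operatorname{stsys}_{n-k}(g)\ge m$ *and* $\operatorname{stsys}_{n-k+1}(g)\ge m$.

Taking $m=j^2$ gives Katz's items 1–3, with volume bounded independently of $j$. The metric $g_0$ is chosen once for $X$. The submanifold $C_d$ is empty when $b_d=0$, and may then be replaced by any small $d$-sphere.

Statement $(*)$ follows at once if $H_{n-k}(X)$ and $H_{n-k+1}(X)$ are torsion-free, since then $\operatorname{sys}\ge\operatorname{stsys}$ in these degrees. Katz's hypothesis guarantees this for the first group only: the torsion of the second is that of $H_{k-2}(X)$. To obtain $(*)$ in every case, we prove more.

**Theorem B.** *For every closed connected oriented $X$ and every $\varepsilon>0$, there is a smooth metric $g$ with*

$$\operatorname{vol}(g)\le\varepsilon\,\operatorname{sys}_d(g)\operatorname{sys}_{n-d}(g)\qquad\text{for all }1\le d<n/2 .$$

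There is no hypothesis on torsion or on the fundamental group, so Theorem B also contains [K, Theorem 1.3].

### The idea and its sources

Let $N$ be a *connected* $d$-dimensional submanifold whose class is divisible by $m$. Give $N$ volume $2$, and give a tube around it the product metric with a ball of fixed size. A complementary cycle with nonzero intersection number crosses the tube at least $m$ times, so it is large. On the other hand, a $d$-cycle that does not bound in the tube must cover all of $N$, so it is not small. If $N$ is simply connected, the tube has no homology in degree $d-1$, and the adjacent systole needs no further work.

Rescaling along and across a submanifold with trivial normal bundle is Gromov's expansion–contraction procedure (see [BK, §1.8]). In [BK] and [K] it is combined with a twist modelled on the Heisenberg group. Here the multiplicity $m$ replaces the twist. That a multiple of a class can be unexpectedly cheap goes back to an example of Almgren [F2, p. 397]. Cutting and filling a cycle along a neck is the long cylinder argument of [BK, Lemma 6.1] and [BKS, §5]. Thom's theorem and surgery on circles are used in [K] too.

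The other ingredients of [K] are not needed:

- the Heisenberg metrics and the two-circle construction;
- simplicial pullbacks and Wright's theorem on monotone maps;
- the dual submanifolds of dimension $n-k+1$ and the control of geometry near them;
- minimizing currents and the monotonicity formula.

## 2. Classical tools

Chains are integral currents. They compute singular homology [F1, 4.4.1], and $\mathbf M_g$ denotes their mass. A Lipschitz cycle defines a current in the same class whose mass is at most its volume. Our lower bounds therefore hold for either definition of the systoles.

The mass $\mathbf M_h$ also makes sense for a positive semidefinite form $h$: integrate the $h$-length of the orienting $p$-vector, with multiplicity. It is subadditive, and monotone in $h$.

We use two basic facts of Federer–Fleming theory.

**(S) Slicing** [F1, 4.2.1]. Let $z$ be a cycle of positive dimension and $u$ a smooth function. For almost every $t$, the restriction $z|_{\{u>t\}}$ is a chain whose boundary $s_t$ lies in $\{u=t\}$. Moreover,

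$$\int\mathbf M_g(s_t)\,dt\le\sup|du|_g\cdot\mathbf M_g(z).$$

**(I) Small cycles have small fillings** [F1, 4.4.2]. Let $(E,G)$ be a compact Riemannian manifold, possibly with boundary. There are $\eta,c>0$ such that every cycle $s$ in $E$ with $\mathbf M_G(s)\le\eta$ bounds a chain $b$ in $E$ with $\mathbf M_G(b)\le c\,\mathbf M_G(s)$.

For $0$-cycles, $\eta<1$ forces $s=0$. By (I), all systoles of a fixed metric are positive.

The topological input is also classical.

**Lemma 1.** *Let $Y$ be a compact connected oriented $n$-manifold, possibly with boundary, and let $1\le d<n/2$. Every non-torsion class $\alpha\in H_d(Y)$ has a positive multiple represented by a closed connected submanifold $N\subset\operatorname{int}Y$ with trivial normal bundle. If $Y$ is simply connected, $N$ can be chosen simply connected.*

*Proof.* It suffices to represent the multiple by a map $f:N\to Y$ with $TN$ stably isomorphic to $f^*TY$. Indeed, $f$ is homotopic to an embedding because $2d<n$. The normal bundle is then stably trivial of rank greater than $d$, hence trivial.

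For $d=1$, take a loop. This case does not occur when $Y$ is simply connected.

Suppose $Y$ is simply connected and $d\in\{2,3\}$. By the Hurewicz theorem, $\alpha$ is the image of some $\beta\in\pi_d(Y)$. Let $f:S^d\to Y$ represent $2\beta$. Then $f^*TY$ is stably trivial, since $\pi_2(BSO)=\mathbb Z/2$ and $\pi_3(BSO)=0$.

In the remaining cases put $q=n-d$, so that $n\le2q-1$. On a finite complex of dimension at most $2q-1$, every integral cohomology class of degree $q$ has a positive multiple induced by a map to $S^q$ (Serre [S, Ch. V]; see also Thom [T, Ch. II]). Apply this to $Y/\partial Y$ and the Poincaré dual of $\alpha$. A regular fibre $N_0\subset\operatorname{int}Y$ represents a positive multiple of $\alpha$ and has trivial normal bundle.

Now use surgery below the middle dimension [W, Theorem 1.2]. It states that a map from a closed $d$-manifold to a finite complex, with stable tangent bundle pulled back from a given bundle on the target, is bordant with these bundle data to an $r$-connected map whenever $2r\le d$. Applied to $N_0\to Y$ with $r=1$, it makes the source connected. If $Y$ is simply connected and $d\ge4$, then $r=2$ makes the source simply connected. Only surgeries on $0$-spheres and circles are involved, and the homology class is unchanged. ∎

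## 3. Necks and tubes

The next lemma inserts a prescribed metric near a set of codimension at least two, at almost no extra cost in volume. Small cycles then split into an outer and an inner part. A *domain* is a compact codimension-zero submanifold, possibly disconnected.

**Lemma 2 (neck).** *Let $g_0$ be a metric on $X$, let $U\subset X$ be a domain with a smooth positive semidefinite form $h$, and let $a>0$. Let $K\subset\operatorname{int}U$ be a finite union of closed submanifolds or smooth simplices of codimension at least $2$.*

*Then $K$ has an open neighbourhood $\Omega\subset\operatorname{int}U$ with the following property. For every compact $W\subset\Omega$ and every metric $\gamma\ge h$ on $U$, there is a smooth metric $g$ on $X$ such that:*

(i) *$g=g_0$ outside $U$, and $g=\gamma$ on $W$;*

(ii) $\operatorname{vol}(g)\le\operatorname{vol}(g_0)+\operatorname{vol}(W,\gamma)+1$;

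(iii) *every cycle $z$ of positive dimension with $\mathbf M_g(z)\le a$ is a sum of cycles $z'+z''$, where $z''$ lies in $U$ and*

$$\mathbf M_{g_0}(z')\le2\mathbf M_g(z),\qquad\mathbf M_h(z'')\le2\mathbf M_g(z).$$

*Proof.* Put $G=g_0+h$ on $U$. Take $\eta,c$ from (I) for $(U,G)$, and set $L=\max(c,a/\eta)$.

For small $\rho>0$, choose a smooth $u:X\to[0,L+1]$ that equals $L+1$ near $K$, is supported in the $\rho$-neighbourhood of $K$, and has $|du|_{g_0}=O(1/\rho)$. Such a function is obtained by smoothing a cutoff of the distance to $K$. Define

$$g_1=g_0+u\,h+du^2 .$$

The $\rho$-neighbourhood of $K$ has $g_0$-volume $O(\rho^2)$. Since $du^2$ has rank at most one, the volume element of $g_1$ is $O(1/\rho)$ times that of $g_0$. Hence $\operatorname{vol}(g_1)\le\operatorname{vol}(g_0)+O(\rho)$. Fix $\rho$ so that the error is at most $\frac12$, and let $\Omega$ be the interior of $\{u=L+1\}$.

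Given $W$ and $\gamma$, put

$$g=\chi\gamma+(1-\chi)g_1,$$

where $\chi:X\to[0,1]$ is smooth, equals $1$ on $W$, and is supported in $\Omega$. Then (i) holds. As the support of $\chi$ shrinks to $W$, dominated convergence gives $\operatorname{vol}(g)\to\operatorname{vol}(W,\gamma)+\operatorname{vol}(X\setminus W,g_1)$. So (ii) holds for suitable $\chi$.

For (iii), note that $|du|_g\le1$ everywhere, and that

$$g\ge g_0\ \text{ on }\{u<L+1\},\qquad g\ge h\ \text{ on }\{u>1\},\qquad g\ge G\ \text{ on }\{1<u<L+1\}.$$

By (S), there is $t\in(1,L+1)$ with $\mathbf M_G(s_t)\le\mathbf M_g(z)/L\le\eta$. By (I), $s_t=\partial b$ for a chain $b$ in $U$ with $\mathbf M_G(b)\le c\,\mathbf M_g(z)/L\le\mathbf M_g(z)$. The cycles

$$z'=z|_{\{u\le t\}}+b,\qquad z''=z|_{\{u>t\}}-b$$

satisfy (iii). ∎

The metric we insert is a product. Let $N\subset X$ be a closed connected oriented submanifold of dimension $d\ge1$ with trivial normal bundle. Write a tubular neighbourhood as $U=N\times B$, where $B\subset\mathbb R^{n-d}$ is the closed ball of volume $2$ centred at $0$. Give $N$ any metric of volume $2$, and let $h$ be its pullback to $U$. For $0<r<1$ put

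$$W=N\times rB,\qquad\gamma=h+r^{-2}|dx|^2 .$$

We call these the *tube data* of $N$. The pair $(U,h)$ does not depend on $r$. For every $r$, the space $(W,\gamma)$ is isometric to the product $N\times B$ and has volume $4$.

**Lemma 3 (tube).**

(a) *A $p$-cycle $z$ in $U$ with $\mathbf M_h(z)<2$ bounds in $U$ if $p\ge d$. If $N$ is simply connected, the same holds for $p=d-1$.*

(b) *If a metric $g$ on $X$ equals $\gamma$ on $W$, then every $(n-d)$-cycle $z$ in $X$ satisfies $\mathbf M_g(z)\ge\big|[z]\cdot[N]\big|$.*

*Proof.* (a) If $p=d$, then $[z]=\ell[N]$ in $H_d(U)$ for an integer $\ell$. Integrating the pulled-back volume form of $N$ gives $2|\ell|\le\mathbf M_h(z)<2$, so $\ell=0$. If $p>d$, then $H_p(U)=0$. If $N$ is simply connected, then $H_{d-1}(U)\cong H^1(N)=0$.

(b) Choose a smooth $\varphi:B\to[0,1]$ with integral $1$, supported in the interior of $B$. Pull back $\varphi\,dx_1\wedge\dots\wedge dx_{n-d}$ to $(W,\gamma)\cong N\times B$ and extend it by zero. The resulting form is closed, has comass at most $1$, and is Poincaré dual to $\pm[N]$. Integrate it over $z$. ∎

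## 4. Proof of Theorem A

Choose any metric $g_0$ and scale it so that $\operatorname{sys}_p(g_0)\ge2$ for all $p\ge1$.

For $d=k-1$ and $d=k$, Lemma 1 gives closed connected simply connected $d$-submanifolds representing a basis of $H_d(X;\mathbb Q)$. Call all these submanifolds $P_i$. Since $2k<n$, we may take them pairwise disjoint. Let $C_d$ be the union of those of dimension $d$.

Given $V$, choose disjoint closed tubular neighbourhoods $Y_i\subset V$ of the $P_i$. They are simply connected. Given $m$, apply Lemma 1 to the class $m[P_i]$ in $Y_i$. We obtain a closed connected simply connected $N_i\subset\operatorname{int}Y_i$ with trivial normal bundle, whose class is a positive integer multiple of $m[P_i]$.

Take tube data for each $N_i$, with $U_i\subset Y_i$. Apply Lemma 2 with $K=\bigcup N_i$, $U=\bigcup U_i$, the form $h$ of the tube data, and $a=1$. Choose $r$ so small that $W=\bigcup W_i$ lies in $\Omega$. Let $g$ be the metric that Lemma 2 provides for this $W$ and the tube metric $\gamma$. It equals $g_0$ outside $V$.

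**Item 1.** Let $z$ be a $p$-cycle with $p\ge k-1$ and $\mathbf M_g(z)<1$. Write $z=z'+z''$ as in Lemma 2(iii). The cycle $z'$ bounds, because $\mathbf M_{g_0}(z')<2$. The part of $z''$ in each $U_i$ bounds by Lemma 3(a), because $\mathbf M_h(z'')<2$ and $p\ge\dim N_i-1$. Hence $z$ bounds.

**Item 2.** There are $b_{k-1}+b_k$ sets $W_i$, each of volume $4$. Apply Lemma 2(ii).

**Item 3.** Let $d\in\{k-1,k\}$, and let $\alpha\in H_{n-d}(X)$ be a non-torsion class. By Poincaré duality, $\alpha\cdot[P_i]\ne0$ for some $P_i$ of dimension $d$. Thus $|\alpha\cdot[N_i]|\ge m$. Lemma 3(b) gives $|\ell\alpha|_g\ge\ell m$ for every $\ell\ge1$, so $\operatorname{stsys}_{n-d}(g)\ge m$. ∎

## 5. Torsion classes and the proof of Theorem B

Now $X$ need not be simply connected. Intersection numbers do not detect torsion classes, so we add one more piece to $K$. It is a higher-dimensional spanning tree, as in Kalai [Ka].

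**Lemma 4.** *For $1\le d<n$, a smooth triangulation of $X$ has a subcomplex $T$ of dimension at most $d$ such that $H_p(T)=0$ for $p\ge d$, and every cycle representing a nonzero torsion class in $H_{n-d}(X)$ meets $T$.*

*Proof.* Let $T$ be the $(d-1)$-skeleton together with a maximal set of $d$-simplices whose boundaries are linearly independent. Then $H_p(T)=0$ for $p\ge d$.

Suppose a torsion class has a representative disjoint from $T$. Its Poincaré dual restricts to zero on $T$, so it is represented by an integral simplicial $d$-cocycle $\psi$ vanishing on $T$. Since $[\psi]$ is torsion, $\psi$ vanishes on all $d$-cycles. Let $\sigma$ be a $d$-simplex not in $T$. By maximality, some nonzero multiple of $\sigma$ plus a chain in $T$ is a cycle. Hence $\psi(\sigma)=0$. Thus $\psi=0$, and the class is zero. ∎

**Proposition 5.** *Let $g_0$ be a metric on $X$, let $1\le d<n/2$, and let $m\ge1$ be an integer. There is a smooth metric $g$ with*

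(a) $\operatorname{vol}(g)\le\operatorname{vol}(g_0)+4b_d+2$;

(b) $\operatorname{sys}_d(g)\ge\min\{1,\frac12\operatorname{sys}_d(g_0)\}$, *and* $\operatorname{sys}_p(g)\ge\frac12\operatorname{sys}_p(g_0)$ *for $p>d$;*

(c) $\operatorname{sys}_{n-d}(g)\ge m$.

*Proof.* Take $T$ from Lemma 4. By Lemma 1, choose closed connected $d$-submanifolds $N_1,\dots,N_{b_d}$ with trivial normal bundles, whose classes are divisible by $m$ and form a basis of $H_d(X;\mathbb Q)$. Since $2d<n$, we may take them disjoint from each other and from $T$. Take tube data with the $U_i$ disjoint from each other and from $T$.

Choose a domain $U_0$, disjoint from the other $U_i$, with $T$ in its interior. Take it inside a neighbourhood that deformation retracts to $T$. Then every cycle in $U_0$ of dimension at least $d$ bounds in $X$. Put $h=0$ on $U_0$.

Apply Lemma 2 with $K=T\cup\bigcup N_i$, with $U=\bigcup_{i\ge0}U_i$, and with $a$ larger than every finite systole of $g_0$. This gives $\Omega$. Choose $r$ so that $W_i\subset\Omega$ for $i\ge1$.

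Fix a smooth $f:X\to[0,3]$ that equals $3$ on $T$ and has support $W_0\subset\Omega\cap U_0$. For a small $\delta>0$, define $\gamma$ on $U_0$ by

$$\gamma=\delta^2g_0+R^2\,df^2,\qquad R=\delta^{3/2-n}.$$

Let $g$ be the metric that Lemma 2 provides for $W=\bigcup_{i\ge0}W_i$ and $\gamma$.

(a) We have

$$\operatorname{vol}(W_0,\gamma)=\int_{W_0}\delta^{n-1}\sqrt{\delta^2+R^2|df|_{g_0}^2}\ d\operatorname{vol}_{g_0}=O(\delta^{1/2}).$$

This is at most $1$ for small $\delta$, and Lemma 2(ii) gives (a).

(b) We may assume $H_p(X)\neq0$. Let $z$ be a $p$-cycle, $p\ge d$, of mass below the stated bound, and split it by Lemma 2(iii). The cycle $z'$ bounds, because $\mathbf M_{g_0}(z')<\operatorname{sys}_p(g_0)$. The part of $z''$ in $U_0$ bounds in $X$ by the choice of $U_0$. The parts in the other $U_i$ bound by Lemma 3(a) if $p=d$, and because $H_p(U_i)=0$ if $p>d$.

(c) Let $z$ be an $(n-d)$-cycle with $[z]\ne0$. If $[z]$ is not torsion, then $|[z]\cdot[N_i]|\ge m$ for some $i$, and Lemma 3(b) gives $\mathbf M_g(z)\ge m$.

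Suppose $[z]$ is torsion. Fix a domain $E\subset U_0\setminus T$ containing $f^{-1}[1,2]$. Let $\eta$ be the constant in (I) for $(E,g_0)$. It is independent of $\delta$ and $z$.

For almost every $t\in(1,2)$, the slice $s_t=\partial(z|_{\{f>t\}})$ does not bound in $E$. Indeed, if $s_t=\partial b$ with $b$ in $E$, then

$$z=\big(z|_{\{f>t\}}-b\big)+\big(z|_{\{f\le t\}}+b\big).$$

The first cycle lies in $U_0$ and has dimension $n-d>d$, so it bounds in $X$. The second then represents $[z]$ and misses $T$, contrary to Lemma 4.

Hence $\mathbf M_{g_0}(s_t)>\eta$, and so $\mathbf M_g(s_t)\ge\delta^{n-d-1}\eta$. Since $|df|_g\le1/R$, fact (S) gives

$$\mathbf M_g(z)\ge R\,\delta^{n-d-1}\eta=\eta\,\delta^{1/2-d}.$$

This exceeds $m$ for small $\delta$. ∎

*Proof of Theorem B.* Start from any metric. Apply Proposition 5 successively for $d=\lfloor(n-1)/2\rfloor,\dots,1$, each time to the metric just obtained. By (a), the volumes are bounded by a constant $v$ independent of the integers $m$ that we choose.

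At step $d$, the positive lower bound for $\operatorname{sys}_d$ in (b) does not depend on that step's $m$. By (c), we can therefore choose $m$ so that

$$\operatorname{sys}_d\cdot\operatorname{sys}_{n-d}\ge4^nv/\varepsilon$$

after this step. Fewer than $n$ steps follow, all in degrees below $d$. By (b), each reduces $\operatorname{sys}_d$ and $\operatorname{sys}_{n-d}$ by a factor of at most $2$. The final metric thus satisfies $\operatorname{sys}_d\operatorname{sys}_{n-d}\ge v/\varepsilon\ge\operatorname{vol}/\varepsilon$ for every $1\le d<n/2$. ∎

The cases $d=k-1$ and $d=k$ of Theorem B give $(*)$. Together with Theorem A, this proves every assertion of Katz's theorem.
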